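\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\def\a{\alpha}\def\b{\beta}\def\Ga{\Gamma}
\def\l{\langle}\def\r{\rangle}
\newcommand\ZZ{\mathbb{Z}}\newcommand\FF{\mathbb{F}}
\newcommand\A{\mathrm{A}}\newcommand\Sy{\mathrm{S}}\newcommand\M{\mathrm{M}}
\newcommand\PSL{\mathrm{L}}\newcommand\PSU{\mathrm{U}}\newcommand\SU{\mathrm{SU}}
\newcommand\Sp{\mathrm{Sp}}\newcommand\PSp{\mathrm{PSp}}\newcommand\POm{\mathrm{P}\Omega}
\newcommand\GL{\mathrm{GL}}\newcommand\PGL{\mathrm{PGL}}\newcommand\PGaL{\mathrm{P}\Gamma\mathrm{L}}
\newcommand\Aut{\mathbf{Aut}}\newcommand\Out{\mathbf{Out}}\newcommand\Alt{\mathrm{Alt}}
\newcommand\C{\mathbf{C}}\newcommand\Z{\mathbf{Z}}\newcommand\OO{\mathbf{O}}
\newcommand\cN{\mathcal{N}}\newcommand\oH{\overline{H}}\newcommand\oB{\overline{B}}

\newtheorem{myth}{Theorem}
\newtheorem{mycor}[myth]{Corollary}
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
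\newtheorem{remark}{Remark}[section]

\begin{document}

\title[Nonnormal Cayley graphs]{The simple groups with a nonnormal symmetric Cayley graph of prime valency}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $r\ge7$ be a prime, and let $T$ be a nonabelian simple group with a connected nonnormal symmetric Cayley graph of valency $r$. We show that either the graph is complete, or $(T,r)$ is one of three pairs, or $T\cong\A_{n-1}$ with $n$ in a set $\cN(r)$ of orders of vertex-stabilizers. In particular, none of the fifteen classical lines in the list of Li and Lu gives a graph. Conversely, we construct a graph for every $n\in\cN(r)$, apart from finitely many pairs $(r,n)$ that we leave open. This determines the groups $T$ for all primes $r\ge7$ other than $7$, $13$, $17$, $31$, $73$ and $127$.
\end{abstract}
\maketitle

\section{Introduction}

Throughout, groups are finite, and graphs are finite and undirected, without loops or multiple edges.

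Given a graph $\Ga$ and $G\le\Aut(\Ga)$, we say that $\Ga$ is $G$-symmetric when $G$ is transitive on the arcs. When a subgroup $T$ of $\Aut(\Ga)$ is regular on the vertices, $\Ga$ is a Cayley graph of $T$, and it is normal or nonnormal according as $T$ is normal in $\Aut(\Ga)$ or not. For a prime $r$, let us call a nonabelian simple group \emph{$r$-exceptional} if it has a connected nonnormal symmetric Cayley graph of valency $r$.

Fang, Ma and Wang \cite{FMW} showed that there are only finitely many $r$-exceptional groups for each $r$, and asked for a classification. For $r=3$ the only one is $\A_{47}$ \cite{XFWX}, and for $r=5$ there is a short list of candidates \cite{DFZ}. For $r\ge7$, graphs with solvable vertex-stabilizers were treated in \cite{PYL,YFZC}: apart from three examples, $T\cong\A_{n-1}$ with $n=rkl$, where $k\mid l\mid r-1$ and $k\equiv l\pmod 2$. For insolvable stabilizers, Li and Lu \cite[Theorem 2]{LL} gave a list of seventeen possibilities; see also \cite{LM}. Fifteen of them involve classical groups, and the first allows $\A_{n-1}$ for any composite $n$ divisible by $r$ but not by $r^2$. For $r=7$, the list was cut down to alternating groups in \cite{ZFYW}. These results give necessary conditions only. On the side of existence, $\A_{r-1}$ is $r$-exceptional for every $r\ge7$ by \cite{FMW}, and further examples of small valency appear in \cite{PYL,LZL}.

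Here we look for conditions that are both necessary and sufficient. Let $\Ga$ be a connected $G$-symmetric graph of prime valency $r\ge7$, and suppose that an involution of $G$ reverses an edge $\{\a,\b\}$. We then call $G_\a$ an \emph{$r$-admissible} group. We call it \emph{projective} if the group that it induces on the neighborhood $\Ga(\a)$ has socle $\PSL_d(Q)$, where $r=(Q^d-1)/(Q-1)$. Let $\cN(r)$ consist of the following numbers:
\begin{itemize}
\item[(a)] $rm$, where $m$ divides $(r-1)^2$, and either $m$ is odd or $8\mid m$;
\item[(b)] $r!/2$, $r!$, $r!(r-1)!/4$, $r!(r-1)!/2$ and $r!(r-1)!$;
\item[(c)] $|S|$ and $|S|^2/r$, where $(r,S)$ is $(11,\PSL_2(11))$, $(11,\M_{11})$ or $(23,\M_{23})$;
\item[(d)] the orders of the projective $r$-admissible groups.
\end{itemize}
Part (d) is empty unless $r$ has the form $(Q^d-1)/(Q-1)$. The stabilizers in that case are described by work of Weiss and Trofimov \cite{Weiss,Trofimov}. Our first result is proved in Section \ref{s-nec}.

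\begin{myth}\label{th1}
Let $\Ga$ be a connected nonnormal symmetric Cayley graph of a nonabelian simple group $T$, of prime valency $r\ge7$. Then one of the following holds.
\begin{itemize}
\item[(1)] $\Ga$ is the complete graph, and $|T|=r+1$.
\item[(2)] $(T,r)$ is $(\A_5,11)$, $(\A_5,29)$ or $(\M_{22},23)$.
\item[(3)] $T\cong\A_{n-1}$ with $n\in\cN(r)$, and $T$ lies in an arc-transitive normal subgroup $\A_n$ of $\Aut(\Ga)$.
\end{itemize}
\end{myth}

Sections \ref{s-tech}--\ref{s-proof} are devoted to the converse.

\begin{myth}\label{th2}
Let $r\ge7$ be a prime and $n\in\cN(r)$. If $n$ arises only from part {\rm(d)}, assume that $r>127$ or that $n$ is the order of a group between $\PSL_d(Q)$ and $\PGaL_d(Q)$, where $r=(Q^d-1)/(Q-1)$. Then $\A_{n-1}$ has a connected $\A_n$-symmetric nonnormal Cayley graph of valency $r$.
\end{myth}

\begin{mycor}\label{cor}
Let $r\ge7$ be a prime other than $7,13,17,31,73,127$. A nonabelian simple group $T$ is $r$-exceptional if and only if $|T|=r+1$, or $(T,r)$ is as in Theorem {\rm\ref{th1}(2)}, or $T\cong\A_{n-1}$ with $n\in\cN(r)$.
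\end{mycor}

For instance, there are exactly thirteen $11$-exceptional groups: $\A_5$, and $\A_{n-1}$ for $n=11$, $55$, $275$, $660$, $7920$, $39600$, $5702400$ and the five numbers in (b). For the six excluded primes, finitely many values of $n$ remain undecided; see Remark \ref{open}. Theorem \ref{th1} also shows that $\A_{83}$ is not $7$-exceptional, contrary to a statement in \cite{PYL}; see Remark \ref{r84}.

The proof of Theorem \ref{th1} starts from the reductions in \cite{LL,PYL,YFZC}. Comparing the chief factors of a solvable radical with the smallest modules of a simple group is a familiar method, used for instance in \cite{XFWX,DFZ,LL}. Factorizations whose intersection is controlled by the Schur multiplier are studied in \cite{LWX}. An early preprint version of that paper also contains a reduction for locally primitive Cayley graphs of simple groups, which we do not use. The framework of Section \ref{s-tech} is a variant of Neumann's permutational product \cite{Neumann}, and it underlies the known examples on alternating groups. Our task there is to choose the permutations, for all $r$, so that they generate an alternating group.

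\section{Preliminaries}

We write $m_p$ and $m_{p'}$ for the $p$-part and the $p'$-part of an integer $m$, and $M(L)$ for the Schur multiplier of $L$. The letter $r$ always denotes a prime with $r\ge7$.

\subsection{Stabilizers}
By an \emph{amalgam} we mean a triple $(H,B,\tau)$ with the following properties: $B$ is an $r'$-subgroup of index $r$ in $H$; $\tau\in\Aut(B)$ satisfies $\tau^2=1$; and no nontrivial $\tau$-invariant subgroup of $B$ is normal in $H$. An $r$-admissible group $H=G_\a$ gives an amalgam, with $B=G_{\a\b}$ and $\tau$ induced by the edge-reversing involution.

For an amalgam, let $N$ be the core of $B$ in $H$, put $\oH=H/N$ and $\oB=B/N$, and let $S$ be the socle of $\oH$. Let $P=\l x\r$ be a Sylow $r$-subgroup of $H$, and let $H^*$ be its normal closure in $H$. Any normal subgroup of $H$ not contained in $N$ contains $H^*$. For the next lemma, see \cite{Weiss,Trofimov} and \cite[Section 2]{LL}.

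\begin{lemma}\label{stab}
Let $H$ be $r$-admissible.
\begin{itemize}
\item[(1)] If $H$ is not projective, then $N\cap N^\tau=1$, and $S$ is $\ZZ_r$, $\A_r$, or one of the three groups in {\rm(c)}.
\item[(2)] Let $H$ be projective, with $S=\PSL_d(Q)$ and $Q=p^F$. Then $d$ is prime, $(d,Q-1)=1$, $p=2$ if $d=2$, and $N\cap N^\tau$ is a $p$-group. Moreover, $|\OO_p(H)|$ is at most $Q^3$ if $d=2$, at most $Q^{20}$ if $(d,p)=(3,2)$, at most $2^{30}$ if $(d,Q)=(5,2)$, and at most $Q^{d(d-1)}$ otherwise.
\end{itemize}
\end{lemma}

\begin{lemma}\label{stab2}
Let $H$ be $r$-admissible.
\begin{itemize}
\item[(1)] If $S=\ZZ_r$, then $B$ is abelian of order dividing $(r-1)^2$.
\item[(2)] If $S$ is nonabelian and $H$ is not projective, then $|H|$ is listed in {\rm(b)} or {\rm(c)}.
\item[(3)] If $H$ is projective, then $N=1$ or $Q^{d-1}$ divides $|N|$. Also, $|N:\OO_p(N)|$ divides $|\oB|/Q^{d-1}$, and $H^*/\OO_p(H^*)$ is a perfect central extension of $S$.
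\end{itemize}
\end{lemma}
\begin{proof}
The group $N/(N\cap N^\tau)$ is isomorphic to the normal subgroup $N^\tau N/N$ of $\oB$, which is nontrivial if $N\neq1$. In (1), $B$ embeds in $\oB\times\oB$, and $\oB$ is cyclic of order dividing $r-1$.

In (2), $\oB$ is $\A_{r-1}$, $\Sy_{r-1}$, $\A_5$, $\M_{10}$ or $\M_{22}$, so we need only exclude $S=\M_{11}$ with $N\cong\A_6$. In that case $H=N\times\M_{11}$. Hence $\C_B(N)\cong\M_{10}$ whereas $\C_B(N^\tau)=N$, which is impossible.

In (3), $\oB$ has a unique minimal normal subgroup, and its order is $Q^{d-1}$. This gives the first two claims. If $N\ne1$, then $N^\tau\not\le N$ and $[N,N^\tau]\le N\cap N^\tau\le\OO_p(N)$, so $H^*$ centralizes $N/\OO_p(N)$. Finally, $H^*$ is perfect, because it is generated by $r$-elements, maps onto $S$, and has order not divisible by $r^2$.
\end{proof}

\subsection{Primitive groups}
Liebeck, Praeger and Saxl \cite[Theorem 1.1 and Tables 16.1--16.3]{LPS} listed the regular subgroups of almost simple primitive groups. We read off the following facts from their tables.

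\begin{lemma}\label{lps}
Let $G$ be an almost simple primitive group of degree $n$ that does not contain $\A_n$, and let $H$ be a regular subgroup of $G$.
\begin{itemize}
\item[(1)] $H$ has at most one nonabelian composition factor, and has no composition factor $\PSL_d(Q)$ for which $(Q^d-1)/(Q-1)$ is a prime greater than $127$.
\item[(2)] If $H\cong(\ZZ_r{:}\ZZ_l)\times\ZZ_k$, with $1<k\mid l\mid r-1$ and $\ZZ_l$ faithful on $\ZZ_r$, then either $G\le\PGaL_m(q)$ acts on the projective points, or $n=513$ and $G$ has socle $\PSU_3(8)$.
\item[(3)] If $H$ is isomorphic to a transitive group of degree $r$, then the socle of $G$ is not an orthogonal or symplectic group over $\FF_2$. If moreover $G$ is $\A_m$ or $\Sy_m$ acting on subsets of a fixed size, then $m=r$ and $n=\binom r2$.
\end{itemize}
\end{lemma}

The next lemma is a special case of the main theorem of \cite{GM}.

\begin{lemma}\label{gm}
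Let $G$ be a primitive group whose degree is not a proper power. Suppose that some nonidentity element fixes more than half of the points. Then $G$ is almost simple, and either $G$ is $\A_m$ or $\Sy_m$ acting on subsets of a fixed size, or its socle is an orthogonal or symplectic group over $\FF_2$.
\end{lemma}

\section{The proof of Theorem \ref{th1}}\label{s-nec}

Let $\Ga$, $T$ and $r$ be as in Theorem \ref{th1}. As $r$ is odd, the connection set of $\Ga$ contains an involution. So $G_\a$ is $r$-admissible for every arc-transitive group $G$ of automorphisms containing $T$.

The following is \cite[Theorems 1 and 2]{LL}. The information on $S$, and on the embedding of $T$ in row 13, comes from Sections 8 and 9 of that paper. Table \ref{tab} regroups its Lines 3--17.

\begin{lemma}\label{ll}
Suppose that $\Aut(\Ga)_\a$ is insolvable. Then $\Aut(\Ga)$ has a perfect arc-transitive normal subgroup $G>T$, with semiregular solvable radical $R$, such that $L=G/R$ is simple, $r\nmid|R|$, and $H=G_\a$ is insolvable. Moreover, one of the following holds.
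\begin{itemize}
\item[(1)] $\Ga$ is complete.
\item[(2)] $L\cong\A_n$ and $T\cong\A_{n-1}$, where $n$ is a proper multiple of $r$.
\item[(3)] $H$ is projective with $S=\PSL_d(Q)$, and $L,T,d,Q$ are as in Table {\rm\ref{tab}}, where $q=p^f$. In rows $1$--$6$, $q$ and $m$ are powers of $2$ and $Q\ge16$. In rows $7$--$11$, $m$ is a power of $d$. In row $13$, $T$ is the stabilizer of a nonsingular point in the first two cases, and the derived group of the stabilizer of a quadratic form in the third.
\end{itemize}
\end{lemma}

\begin{table}[ht]
\[\footnotesize
\begin{array}{|r|l|l|c|l|l|}\hline
\mbox{Row}&L&T&d&Q&\mbox{Conditions}\\\hline
1&\PSU_{2m}(q)&\PSU_{2m-1}(q)&2&q^m&m\ge2\\
2&\Omega^-_{10}(q)&\PSU_5(q)&2&q^4&\\
3&\Omega^+_{2m}(q)&\Sp_{2m-2}(q)&2&q^{m/2}&m\ge4\\
4&\Sp_4(q)&\PSL_2(q^2)&2&q&\\
5&\Sp_6(q)&\mathrm{G}_2(q),\ \PSL_2(q^3)&2&q^2&\\
6&\Sp_{2m}(q)&\Omega^-_{2m}(q)&2&q^{m/2}&m\ge4\\\hline
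7&\Omega_{2m+1}(q)&\POm^-_{2m}(q)&\mbox{odd}&q^{m/d}&q\mbox{ odd}\\
8&\POm^+_{2m}(q)&\Omega_{2m-1}(q)&\mbox{odd}&q^{m/d}&m\ge5\\
9&\POm^+_{2m}(q)&\POm^-_{2m-2}(q)&\mbox{odd}&q^{m/d}&m\ge5\\
10&\Sp_{2m}(q)&\Omega^-_{2m}(q)&\mbox{odd}&q^{m/d}&m\ge5,\ q\mbox{ even}\\
11&\PSL_m(q)&\PSL_{m-1}(q)&\mbox{odd}&q^{m/d}&m>d\\\hline
12&\PSL_{d+1}(q)&\PSL_e(q_0),\ \PSp_e(q_0)\ (e\ge4),&\mbox{odd}&q&q_0^e=q^{d+1}\\
&&\POm^-_e(q_0)\ (e\ge8),\ \mathrm{G}_2(q_0)'\ (e=6)&&&\\\hline
13&\PSU_6(2)&\PSU_5(2)&3&2&\\
&\Omega^+_{12}(2)&\Sp_{10}(2)&3&2&\\
&\Sp_{12}(2)&\Omega^-_{12}(2)&3&2&\\\hline
\end{array}
\]
\caption{The classical candidates.}\label{tab}
\end{table}

Keep this notation, and put $j=|L|/|T|$. Since $|G|=|T||H|$, we have $|H|=j|R|$. The quotient graph on the $R$-orbits has odd valency, so $|T|/|R|$ is an even integer.

By a \emph{factor} we mean a chief factor of $G$ inside $R$. The hypercenter of a perfect group is its center, and this has two consequences.
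\begin{itemize}
\item[(F1)] If every factor of $s$-power order is central, then $R$ has a normal $s$-complement and is central modulo it. Hence $|R|_s$ divides $|M(L)|$.
\item[(F2)] If $R\not\le\Z(G)$, then the highest noncentral factor in a chief series is a nontrivial irreducible module for a perfect central extension of $L$.
\end{itemize}

\begin{lemma}\label{cross}
In case {\rm(3)} of Lemma {\rm\ref{ll}}, every factor of $p'$-order is central. Consequently $|S|_{p'}$ divides $j|M(L)|$.
\end{lemma}
\begin{proof}
Let $V$ be a noncentral factor of order $s^e$, where $s\ne p$. Note that $s\ne r$. Since $G$ is perfect and $R$ is solvable, $\C_G(V)\le R$. Thus $H$ acts faithfully on $V$. By Lemma \ref{stab2}(3),
\[s^e\le|R|_s\le|H|_s\le|\oH|_s\,|\oB|_s .\]
For $r=7$ this gives $s=3$ and $e\le2$, and for $r=13$ it gives $s=2$ and $e\le8$. In both cases $r\nmid|\GL_e(s)|$, a contradiction.

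Let $r>13$. If $P$ centralizes $\OO_p(H^*)$, then $H^*$ is quasisimple, and $e\ge Q^{d-1}-1$ by the Landazuri--Seitz bound \cite[Theorem 5.3.9]{KL}. Otherwise $P$ is not normal in the solvable $s'$-group $\OO_p(H^*)P$, and $e\ge r-1$ by It\^o's theorem \cite[Theorem 14.6]{Isaacs}. In either case,
\[s^{Q^{d-1}-1}\le|\oH|_{p'}|\oB|_{p'}\le\frac{F^2}{r}\prod_{i=2}^d(Q^i-1)^2<F^2Q^{d^2-1}.\]
For $(d,Q)=(5,2)$ we have $s\ge3$ and $3^{15}>9765^2/31$. For all other $(d,Q)$ with $r>13$, the first term exceeds the last. This is a contradiction. The final claim follows from (F1) and $|H|=j|R|$.
\end{proof}

\begin{lemma}\label{noclassical}
Case {\rm(3)} of Lemma {\rm\ref{ll}} does not occur.
\end{lemma}
\begin{proof}
By (F2) and Lemma \ref{cross}, either $R\le\Z(G)$ or $|R|_p\ge\mu$. Here $\mu$ is the least order of a nontrivial irreducible module over $\FF_p$ for a cover of $L$. In rows 1--6 and 12, $\mu$ is the order of the natural module, except that $\mu=q^6$ for $\PSU_4(q)$; see \cite[Section 5.4]{KL}.

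{\bf Case 1}. Rows 1--6. In rows 2, 4 and 5, and in row 1 with $m=2$, we have $|R|_2<|T|_2\le\mu$. In the other cases $\mu=Q^4$ and $j_2\ge Q^{3/2}$. Lemmas \ref{stab} and \ref{stab2} give $|H|_2\le Q^4F^2\le Q^5$, so again $|R|_2<\mu$. Thus $R$ is central. As $M(L)=1$, we get $R=1$.

Now $L=TH$ is an exact factorization with two insolvable factors. By \cite[Theorem 1.2]{LWX}, the only simple classical groups with such a factorization, other than alternating groups, are $\Sp_6(2)$, $\Sp_8(2)$ and $\Omega_8^+(2)$. None of them occurs in these rows, since $Q\ge16$.

{\bf Case 2}. Rows 7--11. Here $Q^d=q^m$ and $|S|_{p'}=\prod_{i=2}^d(Q^i-1)$. By Lemma \ref{cross}, $\prod_{i=2}^{d-1}(Q^i-1)$ divides $J=(j|M(L)|)_{p'}/(q^m-1)$. In the five rows, $J$ is respectively
\[(4,q^m+1),\quad(2,q-1),\quad(2,q-1)(q^{m-1}-1),\quad1,\quad(m-1,q-1).\]
Except in row 9 we have $J<Q^2-1$, a contradiction. In row 9 with $Q=q$, we have $d=m\ge5$, so the product is at least $(q^2-1)(q^{m-1}-1)>J$. In row 9 with $Q>q$, we have $(Q^2-1,q^{m-1}-1)=q^2-1$ and $Q^2-1>2(q^2-1)$. So $Q^2-1$ does not divide $J$.

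{\bf Case 3}. Row 12. Since $(|L||M(L)|)_{p'}=|S|_{p'}(q^{d+1}-1)$, Lemma \ref{cross} shows that $|T|_{p'}$ divides $q^{d+1}-1$. This forces $T\cong\PSL_2(q^{(d+1)/2})$. Then $|R|_p\le|T|_p<\mu$, so $R$ is central.

If $L=\PSL_4(2)$, then $|H|=336$ or $672$, and $L$ has no subgroup of either order. Otherwise $|M(L)|_p=1$, and so $|H|_p=j_p=q^{(d-1)/2}|S|_p$. But Lemma \ref{stab2}(3) gives $|H|_p\le f|S|_p$ if $N=1$, and $|H|_p\ge q^{d-1}|S|_p$ if $N\ne1$. Both are impossible.

{\bf Case 4}. Row 13. By (F1) and Lemma \ref{cross}, $R$ has a normal Sylow $2$-subgroup $O$, and $G/O$ is $L$ or $\SU_6(2)$. By Lemma \ref{stab2}(3), $H^*/\OO_2(H^*)\cong\PSL_3(2)$. So $H^*$ contains a Frobenius group $P\l y\r$ of order $21$. Since $H^*$ is perfect with Sylow $3$-subgroups of order $3$, its image in $G/O$ lies in, or lifts to, $\SU_6(2)$, $\Omega^+_{12}(2)$ or $\Sp_{12}(2)$.

On the natural module, the Frobenius complement $\l y\r$ has a nonzero fixed space. This space is nondegenerate because $y$ has odd order. Hence $y$ fixes a nonsingular vector in the first two cases, and a quadratic form of minus type in the third. So $y$ is conjugate into $OT$, and then into $T$ by Sylow's theorem. But $y$ fixes $\a$, and every conjugate of $T$ is regular. This is a contradiction.
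\end{proof}

\begin{lemma}\label{parity}
Let $(H,B,\tau)$ come from an $r$-admissible group with $S=\ZZ_r$, and let $n=|H|$. Suppose that $H$ is a regular subgroup of $\A_n$ and that $\tau$ is induced by some $t\in\A_n$. Then $|B|$ is odd or divisible by $8$.
\end{lemma}
\begin{proof}
A regular subgroup of $\A_n$ cannot have a nontrivial cyclic Sylow $2$-subgroup. So suppose that the Sylow $2$-subgroup $V$ of the abelian group $B$ is $\ZZ_2^2$. Since $\oB$ is cyclic, $V\cap N\ne1$. This subgroup is normal in $H$, so it is not $\tau$-invariant. Thus $t$ induces an automorphism of order $2$ on $V$.

The group $V$ has $n/4$ regular orbits, and $n/4$ is odd. The same automorphism is induced by a permutation $t'$ that acts as a transposition on each orbit, and $t'$ is odd. The centralizer $V\wr\Sy_{n/4}$ of $V$ in $\Sy_n$ consists of even permutations, and it contains $t^{-1}t'$. So $t$ is odd, a contradiction.
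\end{proof}

\begin{proof}[Proof of Theorem \ref{th1}]
If $\Aut(\Ga)_\a$ is solvable, then \cite[Section 4]{PYL} (for $r=7$) and \cite{YFZC} (for $r\ge11$) show that either (2) holds, or $T\cong\A_{n-1}$ lies in an arc-transitive normal subgroup $G\cong\A_n$ of $\Aut(\Ga)$.

Suppose that $\Aut(\Ga)_\a$ is insolvable and $\Ga$ is not complete. By Lemmas \ref{ll} and \ref{noclassical}, $L\cong\A_n$ and $T\cong\A_{n-1}$ with $n\ge14$. If $R$ is not central, then (F2) and \cite[Proposition 5.3.7]{KL} give $|R|_s\ge s^{n-2}>|T|_s$ for some prime $s$. This is impossible, as $|R|$ divides $|T|$. So $G$ is $\A_n$ or $2.\A_n$. The preimage of $\A_{n-1}$ in $2.\A_n$ does not split, so again $G\cong\A_n$.

In both cases $H=G_\a$ is an $r$-admissible group that is regular on $n$ points. By Lemmas \ref{stab2} and \ref{parity}, $n\in\cN(r)$.
\end{proof}

\begin{remark}\label{r84}
Since $84\notin\cN(7)$, the graph on $\A_{83}$ claimed in \cite[Theorem 1.1]{PYL} does not exist. This can be checked by hand in Example 5.3 of the arXiv version of that paper. In its notation, $z=y^3$ is the central involution of the regular group $H$, and valency $7$ would force $gzg\in H$. But $gzg$ agrees with $x\in H$ at the point $1$ and not at the point $72$.
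\end{remark}

\section{Some technical lemmas}\label{s-tech}

Let $(H,B,\tau)$ be an amalgam, and let $n=|H|$. Write $\Delta$ for the underlying set of $H$, and identify $H$ with the regular group of right multiplications on $\Delta$. This group lies in $\Alt(\Delta)$ when its Sylow $2$-subgroups are trivial or noncyclic, as they will be in every case below.

The $B$-orbits on $\Delta$ are the cosets $\Delta_i=x^iB$, for $i\in\ZZ_r$. We also let $H$ act on $\ZZ_r$ from the left, by $h\Delta_i=\Delta_{h(i)}$. The kernel of this action is $N$, and $x(i)=i+1$.

A \emph{twist} is an involutory permutation $t$ of $\Delta$ such that $t(\omega b)=t(\omega)b^\tau$ for all $\omega\in\Delta$ and $b\in B$. The twists are the nonidentity maps
\[t(x^ib)=x^{\pi(i)}c_ib^\tau\qquad(i\in\ZZ_r,\ b\in B),\]
where $\pi$ is a permutation of $\ZZ_r$ with $\pi^2=1$, and the elements $c_i\in B$ satisfy $c_{\pi(i)}c_i^\tau=1$. If $\pi(i)=i$ and $c_i=1$, then $t$ fixes exactly $|\C_B(\tau)|$ points of $\Delta_i$. From now on $G=\l H,t\r$. We call $t$ \emph{good} if $G=\Alt(\Delta)$.

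\begin{lemma}\label{graph}
If a good twist exists, then $\A_{n-1}$ has a connected $\A_n$-symmetric nonnormal Cayley graph of valency $r$.
\end{lemma}
\begin{proof}
The involution $t$ normalizes $B$ but not $H$, so $H\cap H^t=B$. The coset graph on $[G:H]$ defined by $HtH$ is therefore connected, $G$-symmetric and of valency $r$. As $H$ is regular on $\Delta$, a point-stabilizer $\A_{n-1}$ is regular on $[G:H]$, and it is not normal in $G$.
\end{proof}

For $h\in H$ and $j\in\ZZ_r$, put
\[\theta_j(h)=t(h\omega)\,t(\omega)^{-1}\qquad(\omega\in\Delta_j).\]
This does not depend on the choice of $\omega$, and it maps $\pi(j)$ to $\pi(h(j))$. On the stabilizer of $j$, the map $\theta_j$ is an injective homomorphism. Call a subgroup $K$ of $H$ \emph{stable} if $\theta_j(K)\subseteq K$ for all $j$. The $H$-invariant partitions of $\Delta$ are the partitions into right cosets of subgroups $K$, and such a partition is $t$-invariant exactly when $K$ is stable. So \emph{$G$ is primitive if and only if $1$ and $H$ are the only stable subgroups.}

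\begin{lemma}\label{stable}
Let $K\neq1$ be stable. Then $K\not\le N$. If $P\le K$ and some $c_j$ equals $1$, then $K$ contains every $c_i$.
\end{lemma}
\begin{proof}
Suppose that $K\le N$. For $a\in K$ and $\omega\in\Delta$ we have $t(a\omega)=t(\omega)(a^\omega)^\tau$, so $(a^\omega)^\tau\in K^{t(\omega)}$. The normal closure of $K$ in $H$ is then $\tau$-invariant, a contradiction. For the second claim, $\theta_j(x^{i-j})=x^{\pi(i)}c_ic_j^{-1}x^{-\pi(j)}$.
\end{proof}

\begin{lemma}\label{recog}
Suppose that $G$ is primitive.
\begin{itemize}
\item[(1)] If $N=1$ and $t$ moves exactly $en/r$ points, where $e\in\{3,4\}$ and $2e<r$, then $G\ge\Alt(\Delta)$.
\item[(2)] If $N\ne1$ and $n\ne20160$, then $G$ is almost simple.
\end{itemize}
\end{lemma}
\begin{proof}
Note that $n$ is not a proper power, since $r$ divides it exactly once.

(1) Suppose not. By Lemmas \ref{gm} and \ref{lps}(3), $G\le\Sy_r$ acts on $2$-subsets. Then $t$ moves $e(r-1)/2$ of them. A product of $i$ disjoint transpositions moves $2i(r-1-i)$ such subsets. This number is $2(r-2)$ for $i=1$, and at least $4(r-3)$ for $i\ge2$. It never equals $2(r-1)$, and it equals $3(r-1)/2$ only for $r=5$.

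(2) Suppose not. By the O'Nan--Scott theorem, $G$ has socle $M=U_1\times U_2$, where $U_1\cong U_2$ are simple of order $n$ and $|G:M|\le2|\Out(U_1)|$. The group $J=(H\cap U_1)(H\cap U_2)$ is normal in $H$.

Assume first that $J\le N$. Then $J=(B\cap U_1)(B\cap U_2)$ is $\tau$-invariant, so $J=1$. Thus $H\cap M$ embeds in $U_1$ with index at most $2|\Out(U_1)|$. Apart from $\A_6$ and $\PSL_3(4)$, which are excluded by their orders, no nonabelian simple group has a proper subgroup of so small an index; see \cite[Sections 5.1 and 5.2]{KL}. Hence $H\cong U_1$, contrary to $1<N<H$.

So $r$ divides $|J|$. We may assume that $r$ divides $|H\cap U_1|$. Then $H$ normalizes $U_1$, $H^*\le U_1$ and $H=H^*B$. If $t$ normalizes $U_1$, then $G/U_1$ is a quotient of the $r'$-group $\l B,t\r$. This is absurd, as $G/U_1$ contains a copy of $U_2$. So $t$ interchanges $U_1$ and $U_2$. Then $H^*\times(H^*)^t$ is normalized by $H^*$, $B$ and $t$, and hence equals $M$. Again $H=U_1$ is simple, a contradiction.
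\end{proof}

\section{Graphs with solvable vertex-stabilizers}

Let $k\mid l\mid r-1$. Let $H=P{:}B$ with $B=\l a\r\times\l z\r$, where $a$ has order $l$ and acts faithfully on $P$, and $z$ has order $k$ and is central. Define $\tau$ by $a^\tau=a$ and $z^\tau=a^{l/k}z^{-1}$. Then $\tau^2=1$, $N=\l z\r$, $N\cap N^\tau=1$ and $\C_B(\tau)=\l a\r$. So $(H,B,\tau)$ is an amalgam, with $n=rkl$.

\begin{lemma}\label{solv}
If $l$ is odd, or if $4\mid l$ and $k$ is even, then there is a good twist.
\end{lemma}
\begin{proof}
Suppose that $l$ is odd. Then $B$ is the direct product of the cyclic subgroups centralized and inverted by $\tau$. So there is $c\in B$ with $\l c,c^\tau\r=B$. Let $\pi=(0\,1)$ if $k\equiv3\pmod4$, and $\pi=(0\,1)(2\,3)$ if $k\equiv1\pmod4$. Let $D$ be the support of $\pi$. Put $c_0=c$, $c_1=(c^\tau)^{-1}$, and $c_i=1$ otherwise. Then $t$ is a product of $l(r(k-1)+|D|)/2$ transpositions, so it is even.

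Suppose that $4\mid l$ and $k$ is even, so that $r\ge13$. Let $\pi(i)=-i$. Put $c_{\pm1}=a^{\pm1}$, $c_2=z$, $c_{-2}=(z^\tau)^{-1}$, and $c_i=1$ otherwise. Then $t$ is a product of $l(rk-1)/2$ transpositions, so it is even.

{\bf Step 1}. We show that $G$ is primitive. Let $K$ be stable with $1<K<H$. The elements $c_i$ generate $B$, so Lemma \ref{stable} gives $r\nmid|K|$ and $K\not\le N$. Hence $K$ fixes a unique point $j\in\ZZ_r$. Since $\theta_j(K)=K$ fixes $\pi(j)$, we have $\pi(j)=j$.

Define $\chi:B\to\FF_r^*$ by $bxb^{-1}=x^{\chi(b)}$. Choose $g=x^jbx^{-j}\in K$ with $\chi(b)\ne1$, and note that $g(i)-j=\chi(b)(i-j)$. For every $i$, the element
\[\theta_i(g)=x^{\pi(g(i))}c_{g(i)}b^\tau c_i^{-1}x^{-\pi(i)}\]
lies in $K$, and so fixes $j$. For $i\ne j$, this says that
\begin{equation}\label{phi}
\phi(g(i))=\kappa\,\phi(i),\quad\mbox{where }\ \phi(i)=\frac{\pi(i)-j}{(i-j)\chi(c_i)}\ \mbox{ and }\ \kappa=\frac{\chi(b^\tau)}{\chi(b)}.
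\end{equation}

Let $l$ be even. Then $j=0$. The function $-\phi$ equals $1$ except at $1$, $-1$ and $-2$, where its values are $\chi(a)^{-1}$, $\chi(a)$ and $\chi(a)^{l/k}$. By \eqref{phi}, it takes the values $1$ and $\kappa$ equally often, so $\kappa=1$. Then every value is taken at least twice, since $g$ fixes no $i\ne0$. But $\chi(a)\ne\chi(a)^{-1}$, so one of these two values is taken only once, a contradiction.

Let $l$ be odd. Then $\phi=1$ outside $D$. If $\kappa\ne1$, then $k>1$, and the three distinct values $1,\kappa,\kappa^2$ are taken equally often. So $2(r-1-|D|)\le|D|$. This forces $r=7$ and $|D|=4$, whereas $r=7$ gives $k=3$ and $|D|=2$.

Thus $\kappa=1$, and $\phi$ is constant on the cycles of $g$, which have odd length at least $3$. The set $\{i:\phi(i)\ne1\}$ is therefore empty or a single $3$-cycle of $g$. Note that $\phi(0)\phi(1)=\chi(c^\tau)/\chi(c)$. If $|D|=2$, then $\chi(c^\tau)=\chi(c)$. So $\chi$ is $\tau$-invariant and $N^\tau=N$, contrary to $k>1$. If $|D|=4$, then $\phi(2)=\phi(3)^{-1}\ne1$. So $\phi(2)=\phi(3)=-1$ and $\phi(0)\phi(1)=-1$, contrary to $l$ being odd.

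{\bf Step 2}. We identify $G$ when $k=1$. Here $t$ moves $4n/r$ points, and Lemma \ref{recog}(1) applies if $r\ge11$. If $n=7$, then $tt^x$ is a $5$-cycle, so $G=\A_7$. If $n=21$, then $t$ fixes exactly $9$ points. The primitive groups of degree $21$ not containing $\A_{21}$ have socle $\PSL_2(7)$, $\A_7$ or $\PSL_3(4)$, and their involutions fix $3$, $5$, $7$ or $11$ points. So $G=\A_{21}$.

{\bf Step 3}. Let $k>1$, and suppose that $G\ne\Alt(\Delta)$. By Lemma \ref{recog}(2), we may apply Lemma \ref{lps}(2). If $n=513$, then $(r,l,k)=(19,9,3)$ and $t$ fixes $153$ points. But in the action of $\Aut(\PSU_3(8))$ on $513$ points, involutions fix $1$ or $9$ points. So $G\le\PGaL_m(q)$ acts on the projective points, where $q=p^f$.

We claim that $N\le\PGL_m(q)$. This is clear if $f=1$. If $f>1$, then $p^{mf}-1$ has a primitive prime divisor $s$ by Zsigmondy's theorem, because $n\ne9,21$. The group $H$ has an element of order $s$, whose centralizer in $\PGaL_m(q)$ is a Singer cycle of $\PGL_m(q)$. As $N$ is central in $H$, the claim follows. Hence also $N^\tau=N^t\le\PGL_m(q)$.

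Let $u$ be a prime divisor of $k$. The Sylow $u$-subgroup $Y$ of $B\cap\PGL_m(q)$ is abelian and noncyclic. Its preimage in $\GL_m(q)$ is semiregular on the nonzero vectors, so the Sylow $u$-subgroup of this preimage is cyclic or generalized quaternion. It follows that $u=2$, $q\equiv3\pmod4$ and $|Y|=4$. Then $f$ is odd, so $Y$ is a Sylow subgroup of $B$. This contradicts $8\mid kl$.
\end{proof}

\section{Graphs with insolvable vertex-stabilizers}

\subsection{Faithful stabilizers}
Let $H$ be an insolvable transitive group on $\ZZ_r$ containing $x:i\mapsto i+1$. Let $B$ be the stabilizer of $0$, and let $\tau=1$.

\begin{lemma}\label{faithful}
This amalgam has a good twist.
\end{lemma}
\begin{proof}
We first find $v\in H$ and a set $D$ such that
\begin{equation}\label{v}
\l x,v\r=H\quad\mbox{and}\quad|v(D)\cap D|\le|D|-2.
\end{equation}
We require that either $D=\{0,1,2\}$ and $v$ is an involution fixing $2$, or $r\ge11$, $D=\{0,1,2,3\}$ and $v(2)=3$.

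For $\A_r$, $\Sy_r$ and $\PSL_3(2)$, take $D=\{0,1,2\}$ and, respectively,
\[v=(0\,3)(1\,4),\qquad v=(0\,3)(1\,4)(5\,6),\qquad v=(0\,4)(1\,6).\]
Here $\PSL_3(2)$ is the group of the plane whose lines are the translates of $\{0,1,3\}$. Generation is checked directly for $r=7$. For $r\ge11$ it holds because a transitive group of degree $r$ not containing $\A_r$ has minimal degree at least $8$.

In the remaining cases $r\ge11$, $S$ is $2$-transitive, and $H/S$ is cyclic. Choose $v$ uniformly at random in a coset generating $H/S$, subject to $v(2)=3$. Each of $v(0),v(1),v(3)$ is uniform on $\ZZ_r\setminus\{3\}$. So the probability that two of them lie in $\{0,1,2\}$ is at most $9/(2(r-1))\le9/20$. Every overgroup of $P$ not containing $S$ lies in the normalizer of $P$, except that for $\M_{11}$ it lies in the unique subgroup $\PSL_2(11)$ containing $P$; see \cite{Kantor} for the projective case. So the probability that $\l x,v\r\ne H$ is at most $1/12$. Hence some $v$ satisfies \eqref{v}.

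Put $u_0=x$, $u_1=x^{-1}$ and $u_2=v$. Put $u_3=v^{-1}$ if $3\in D$, and $u_i=1$ for $i\notin D$. Define $t(\omega)=u_i\omega$ for $\omega\in\Delta_i$. This is a twist moving $|D|n/r$ points, and it is even because $4$ divides $|B|$. Moreover,
\[\theta_j(h)=u_{h(j)}hu_j^{-1}.\]

Let $K$ be stable. Suppose that $K$ does not preserve $D$. Taking $h\in K$ and $j\notin D$ with $h(j)\in D$, we find that $x\in K$ or $v\in K$. If $x\in K$, then $\theta_{-1}(x^3)=vx^3$, so $v\in K$. If $v\in K$, then by \eqref{v} there is $j\notin\{0,1\}$ with $v(j)\in\{0,1\}$. Since $u_j\in\l v\r$, the element $\theta_j(v)$ shows that $x\in K$. Thus $K=H$.

Suppose that $K$ preserves $D$. Then $|u_j(D)\cap D|$ is constant as $j$ runs over a $K$-orbit. It equals $|D|-1$ exactly for $j\in\{0,1\}$, so $K$ preserves $\{0,1\}$. If $h\in K$ interchanges $0$ and $1$, then $\theta_0(h)=x^{-1}hx^{-1}$ preserves $\{0,1\}$. This gives $h(-1)\in D$, a contradiction. So $K$ fixes $0$ and $1$, and $\theta_0(K)=xKx^{-1}$. Hence $x$ normalizes $K$, and $K=1$.

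Therefore $G$ is primitive, and Lemma \ref{recog}(1) completes the proof.
\end{proof}

\subsection{Stabilizers of product type}
Let $\oH$ be $\A_r$, $\Sy_r$ or one of the groups in (c), acting on $\ZZ_r$ and containing $x:i\mapsto i+1$. Let $\oB$ be the stabilizer of $0$. Let $H$ be $\oH\times\oB$, or the group of pairs of equal sign in $\Sy_r\times\Sy_{r-1}$. Put $B=H\cap(\oB\times\oB)$, let $\tau$ interchange the coordinates, and identify $x$ with $(x,1)$. Since $N\cap N^\tau=1$, this is an amalgam.

\begin{lemma}\label{product}
This amalgam has a good twist.
\end{lemma}
\begin{proof}
Choose an involution $g\in\oB$ with $\l x,g\r=\oH$. It exists by the facts used in the preceding proof, and we take $g=(1\,2)$ for $\Sy_r$. Let $g'=1$ if $H=\oH\times\oB$, and $g'=g$ otherwise. Take $\pi=(0\,1)$, $c_0=(g,g')$, $c_1=(c_0^\tau)^{-1}$, and $c_i=1$ for $i\notin D=\{0,1\}$. Both $n$ and the number $(r-2)|\oB|$ of fixed points of $t$ are divisible by $4$, so $t$ is even.

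Put $u_i=x^{\pi(i)}c_ix^{-i}$, which is $1$ for $i\notin D$. Each of
\[u_0=(xg,g'),\qquad u_1=(g'x^{-1},g),\qquad u_0u_1^{-1}=(xgxg',g'g)\]
has coordinates of different orders, because $g$ does not invert $x$. For $h=(\lambda,\mu)\in H$,
\[\theta_j(h)=u_{\lambda(j)}\,\rho_j(h)\,u_j^{-1},\quad\mbox{where }\ \rho_j(h)=(x^{\lambda(j)}\mu x^{-j},\ x^{-\lambda(j)}\lambda x^j).\]
Let $K$ be stable. Put $K_1=\{\lambda:(\lambda,1)\in K\}$ and $K_2=\{\mu:(1,\mu)\in K\}$.

{\bf Case 1}. Assume that $K_1$ or $K_2$ is nontrivial. The map $\theta_j$ embeds $(K_1)_j$ in $K_2$, and $K_2$ in $(K_1)_{\pi(j)}$. So all point-stabilizers in $K_1$ have order $|K_2|$, and $(K_1)_j=x^jK_2x^{-j}$ for $j\notin D$. Thus $K_1\neq1$, and its orbits have equal length. Hence $K_1$ is transitive.

If $K_2\ne1$, then $K_1$ is primitive and not regular, so it is generated by any two point-stabilizers. Then
\[xK_1x^{-1}=x\l(K_1)_2,(K_1)_3\r x^{-1}=\l(K_1)_3,(K_1)_4\r=K_1,\]
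and $x\in K_1$ since $r^2\nmid r!$. If $K_2=1$, take $1\ne\lambda\in K_1$ and $j$ with $j,\lambda(j)\notin D$. Then $\theta_j(\lambda,1)$ has first coordinate $x^{\lambda(j)-j}\ne1$, and its second coordinate is an $r'$-element. So $x\in K$ in both cases.

By Lemma \ref{stable}, $c_0\in K$. So $K$ projects onto $\oH$, and $K_1\ge S$. Since $K_2=x^{-2}(K_1)_2x^2$ and $c_0\in K$, it follows that $K=H$.

{\bf Case 2}. Assume that $K_1=K_2=1$. Then the two coordinates of any element of $K$ have the same order. So $u_0,u_1,u_0u_1^{-1}\notin K$. Fix $h=(\lambda,\mu)\in K$, and put
\[\rho_j=\rho_j(h),\qquad\gamma_i=(x^{\mu(i)}\lambda x^{-i},\ x^{-\mu(i)}\mu x^i).\]
Note that $\gamma_0=h$. Direct calculation gives
\begin{equation}\label{cell}
\theta_{i+j}(\rho_j)=u_{\lambda(j)+\mu(i)}\,\gamma_i\,u_{i+j}^{-1},\qquad
\theta_{i+j}(\gamma_i)=u_{\lambda(j)+\mu(i)}\,\rho_j\,u_{i+j}^{-1}.
\end{equation}

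Consider an $r\times r$ array with rows $j$ and columns $i$. Mark row $j$ if $\rho_j\in K$, and mark column $i$ if $\gamma_i\in K$. Say that the cell $(j,i)$ has type I if $i+j\in D$, and type II if $\lambda(j)+\mu(i)\in D$. Call a cell \emph{clean} if it has neither type, and \emph{single} if it has exactly one. Every line, that is, every row or column, contains two cells of each type. From \eqref{cell} we obtain three rules.
\begin{itemize}
\item[(i)] Two lines meeting in a clean cell are both marked or both unmarked.
\item[(ii)] Two marked lines do not meet in a single cell, since otherwise $u_0\in K$ or $u_1\in K$.
\item[(iii)] An unmarked line does not meet two marked lines in single cells of the same type, since otherwise $u_0u_1^{-1}\in K$.
\end{itemize}

Suppose that some line is unmarked. Column $0$ is marked, and every line has at least $r-4$ clean cells. By (i), there are at least $r-4$ marked rows and at least $r-4$ unmarked rows, and likewise for columns. So $r=7$. If four rows were marked, an unmarked column would meet them in two single cells of each type, contrary to (iii). The same applies to columns. So exactly three rows and three columns are marked. Each marked row then meets the four unmarked columns in single cells. Thus an unmarked column meets the marked rows in three single cells, again contrary to (iii).

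Hence all lines are marked. By (ii), $i+j\in D$ if and only if $\lambda(j)+\mu(i)\in D$. So $\mu$ fixes $0$ and permutes the pairs $\{i,i+1\}$, which gives $\mu=\pm1$. As $h$ is determined by $\mu$, we get $|K|\le2$.

Suppose that $\mu=-1$. Then $\lambda(j)=1-j$. The elements $\rho_0$ and $\theta_0(h)$ of $K$ move a point of $\ZZ_r$, so both equal $h$. Thus $u_1hu_0^{-1}=h$, and the second coordinates give $g\mu g'=\mu$. This is false both for $g'=1$ and for $g=g'=(1\,2)$. So $K=1$.

Therefore $G$ is primitive. Since $H$ has two nonabelian composition factors, Lemmas \ref{recog}(2) and \ref{lps}(1) give $G=\Alt(\Delta)$.
\end{proof}

\subsection{Projective stabilizers}
Here the twist is chosen at random.

\begin{lemma}\label{proj}
Let $H$ be a projective $r$-admissible group with $r>127$ and $N\ne1$. Then the amalgam $(H,B,\tau)$ has a good twist.
\end{lemma}
\begin{proof}
Lemmas \ref{stab} and \ref{stab2} give $n\le|\OO_p(H)|\,Q^{2d(d-1)}F^2$. The smallest possible values of $r$ are $257$, $307$, $757$ and $1093$, for which $(d,Q)$ is $(2,256)$, $(3,17)$, $(3,27)$ and $(7,3)$. For these, $\log_2n$ is at most $62$, $74$, $89$ and $200$, respectively. For them and for all larger $r$, the bound yields
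\begin{equation}\label{size}
n\le2^{r/4}.
\end{equation}
Every nonidentity element of $\oH$ moves at least $\sigma$ points, where we take $\sigma=4r/5$ for $r\le757$ and $\sigma=r/2$ for $r\ge1093$.

Choose $t$ uniformly at random among the twists for which $c_0=1$ and $\pi$ fixes only $0$.

We first check that every such $t$ is even. It has $|\C_B(\tau)|$ fixed points and $4\mid n$, so it suffices to show that $4$ divides $|\C_B(\tau)|$. Let $B_2$ be a $\tau$-invariant Sylow $2$-subgroup of $B$. If $|\C_{B_2}(\tau)|\le2$, then $B_2{:}\l\tau\r$ is dihedral or semidihedral \cite[III.11.9 and III.14.23]{Huppert}. Then $B_2$ and all its sections are cyclic, dihedral or generalized quaternion. A Sylow $2$-subgroup of $S$ is none of these, a contradiction.

{\bf Step 1}. We bound the probability that some stable subgroup $K<H$ has order divisible by $r$. Fix a Sylow $r$-subgroup $P'$ of $H$, and condition on $\pi$. Let $\nu=(r-1)/2$. From each of the $\nu$ pairs of cosets interchanged by $t$, pick one coset, and let $a_1,\dots,a_\nu$ be the elements of $P'$ in these cosets. The elements $g_i=t(a_i)$ are independent, and each is uniform on a coset of $B$. As $t(1)=1$, any stable subgroup containing $P'$ contains all the $g_i$.

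Put $m_i=|H:\l P',g_1,\dots,g_i\r|$. Given $g_1,\dots,g_i$, we have $m_{i+1}=m_i$ with probability $1/m_i$, and $m_{i+1}\le m_i/2$ otherwise. So the conditional expectation of $m_{i+1}-1$ is at most $(m_i-1)/2$. Since $m_0=|B|$, the probability that $m_\nu>1$ is at most $|B|2^{-\nu}$. There are at most $|B|$ choices for $P'$. By \eqref{size}, the total probability is at most $|B|^22^{-\nu}\le\sqrt2/r^2$.

{\bf Step 2}. We bound the probability that some stable subgroup $K\ne1$ has order prime to $r$. By Lemma \ref{stable}, such a $K$ contains an element $h\notin N$. It also has an orbit $X\ne\ZZ_r$. Fix a pair $(h,X)$, where $h\notin N$ and $X$ is a nonempty proper $h$-invariant subset of $\ZZ_r$. There are at most $n2^{r-\sigma/2}$ such pairs. Let $M$ be the setwise stabilizer of $X$ in $H$. Then $r\nmid|M|$, so $|M|\le|B|$. We bound the probability that $\theta_j(h)\in M$ for all $j$.

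Reveal $t$ one pair of cosets at a time, with $\Delta_0$ revealed at the start. If $\omega$ lies in an unrevealed coset, then $t(\omega)$ is uniform on the union of the other unrevealed cosets. We carry out $\ell=\lfloor\sigma/4\rfloor$ rounds, each revealing at most four cosets.

Before round $i$, at most $4i-3<\sigma$ cosets have been revealed. So there is $j$ such that $h(j)\ne j$ and $\Delta_{h(j)}$ is unrevealed. Take $\omega\in\Delta_j$, and reveal $t(\omega)$ if it is not yet known. The probability that this reveals $\Delta_{h(j)}$ is at most $1/(r-4i)$. If it does not, reveal $t(h\omega)$. This is uniform on at least $(r-4i)|B|$ points, of which at most $|B|$ lie in $Mt(\omega)$. So, whatever happened earlier, the probability that round $i$ fails to exhibit $\theta_j(h)\notin M$ is at most $2/(r-4i)\le2/(r-\sigma)$.

By \eqref{size}, the probability in this step is at most
\[2^{r/4}\,2^{r-\sigma/2}\Big(\frac2{r-\sigma}\Big)^{\ell}=
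\begin{cases}2^{17r/20}(10/r)^{\lfloor r/5\rfloor}&\mbox{if }r\in\{257,307,757\},\\
2^{r}(4/r)^{\lfloor r/8\rfloor}&\mbox{if }r\ge1093.\end{cases}\]
This is less than $2^{-20}$ in the first case and less than $2^{-5}$ in the second.

The two probabilities sum to less than $1$, so $G$ is primitive for some $t$. For this $t$, Lemmas \ref{recog}(2) and \ref{lps}(1) give $G=\Alt(\Delta)$.
\end{proof}

\section{The proof of Theorem \ref{th2}}\label{s-proof}

By Lemma \ref{graph}, it suffices to find an amalgam with $|H|=n$ that has a good twist.

Let $n=rm$ be as in (a). Write $m=kl$, where a prime power $s^e$ exactly dividing $m$ contributes $s^{\lfloor e/2\rfloor}$ to $k$ and $s^{\lceil e/2\rceil}$ to $l$. Then $k\mid l\mid r-1$. If $m$ is odd then so is $l$, and if $8\mid m$ then $4\mid l$ and $k$ is even. So Lemma \ref{solv} applies.

The numbers in (b) and (c) are covered by Lemmas \ref{faithful} and \ref{product}. Lemma \ref{faithful} also covers the orders of the groups between $\PSL_d(Q)$ and $\PGaL_d(Q)$, which include the projective admissible groups with $N=1$. The remaining numbers in (d) with $r>127$ are covered by Lemma \ref{proj}. \qed

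\begin{proof}[Proof of Corollary \ref{cor}]
The primes $r$ with $7\le r\le127$ of the form $(Q^d-1)/(Q-1)$ are the six excluded ones. By Theorems \ref{th1} and \ref{th2}, it remains to see that cases (1) and (2) of Theorem \ref{th1} occur.

The complete graph on a simple group of order $r+1$ is a nonnormal Cayley graph. The three pairs are known from \cite{YFZC}, and they come from the exact factorizations
\[\PSL_2(11)=\A_5\,\ZZ_{11},\qquad\PSL_2(29)=\A_5\,(\ZZ_{29}{:}\ZZ_7),\qquad\M_{23}=\M_{22}\,\ZZ_{23}.\]
In each case, form the coset graph of the second factor with an involution. Any involution will do in the first and third cases, and in the second we take one that inverts $\ZZ_7$.
\end{proof}

\begin{remark}\label{open}
We have not decided whether $\A_{n-1}$ is $r$-exceptional when $r\in\{7,13,17,31,73,127\}$ and $n$ belongs to $\cN(r)$ only as the order of a projective admissible group with $N\ne1$. By Lemmas \ref{stab} and \ref{stab2}, there are finitely many such pairs $(r,n)$. For $r=7$, the list of stabilizers recalled in \cite[Section 2]{PYL} leaves only the values $2^6\cdot21$, $2^7\cdot21$, $2^6\cdot63$, $2^{10}\cdot63$ and $2^{24}\cdot63$. In each open case, a single good twist would settle the question.
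\end{remark}

\end{document}
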